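\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\title[The support of quasi-BPS categories]{The support of quasi-BPS categories of symmetric quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}_p}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\IC}{\mathrm{IC}}
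\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Sing}{SS}

\begin{document}

\begin{abstract}
We show that, for every symmetric quiver with potential and every generic weight, the quasi-BPS category has the same support as the BPS sheaf. We also give an explicit scheme structure on this support whose ideal annihilates all morphisms in the category. For points on the three dimensional affine space, this turns the categorical support lemma of P\u{a}durariu--Toda into an equality which holds scheme-theoretically.

For an arbitrary weight, we prove an upper and a lower bound for the support. The two bounds agree for all tripled quivers.
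\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasi-BPS categories}
Let $Q=(I,E)$ be a symmetric quiver and let $d\in\mathbb{N}^I$ be non-zero. Consider the stack of representations and its good moduli space
\[\X(d)=R(d)/G(d)\to X(d).\]
Let $f$ be a regular function on $\X(d)$, for example the trace $\Tr W$ of a potential. We compare two objects attached to $f$. The first is the \emph{BPS sheaf} of Davison--Meinhardt \cite{DM},
\[\BPS_d:=\varphi_f\IC_{X(d)},\]
where $\IC_{X(d)}$ is taken to be zero if there is no simple representation of dimension $d$. The second is the \emph{quasi-BPS category} \cite{P,PTquiver}
\[\bS(d;\delta)\subset \mathrm{MF}(\X(d),f).\]
It consists of the matrix factorizations over a noncommutative resolution of $X(d)$ due to \v{S}penko--Van den Bergh \cite{SVdB}, and it depends on a weight $\delta\in\mathbb{R}^I$ with $\delta\cdot d\in\Z$. In both constructions we take the direct sum over all critical values of $f$. We write $\Supp\bS(d;\delta)\subset X(d)$ for the union of the images of the supports of the objects.

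Let $\chi$ be the Euler form of $Q$. We call $\delta$ \emph{generic} if
\[\delta\cdot a+\tfrac12\chi(a,b)\notin\Z\quad\text{whenever }d=a+b\text{ with }a,b\in\mathbb{N}^I\setminus\{0\}.\]
Generic weights exist for every $d$. For the three loop quiver with $W=x[y,z]$, the category $\bS(d)_w$ of \cite{PT} is $\bS(d;w/d)$, and $w/d$ is generic exactly when $\gcd(d,w)=1$.

\subsection{Categorical support lemmas}
For $W=x[y,z]$, Davison \cite[Theorem 5.1]{Dav} proved that $\BPS_d$ is the constant perverse sheaf on the small diagonal $\Delta\subset\Sym^d(\C^3)$. P\u{a}durariu--Toda \cite[Theorem 1.1]{PT} found a categorical counterpart:
\begin{equation}\label{eq:PT}
\Supp\bS(d)_w\subset\Delta\quad\text{if }\gcd(d,w)=1.
\end{equation}
In \cite{PTquiver} they extended \eqref{eq:PT} to the triple of any quiver with an even number of edges between each pair of vertices, for weight coprime to the total dimension. This extension underlies the properness of the reduced quasi-BPS categories of K3 surfaces \cite{PTK3}. These results are set-theoretic upper bounds, and they concern only the tripled potential.

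For a general potential, the topological K-theory of $\bS(d;\delta)$ is computed in \cite{PTtop} in terms of the monodromy invariant part of BPS sheaves. Such a computation does not bound the support from above, because a non-zero category can have zero K-theory.

\subsection{The support theorem}
Embed $X(d)$ in an affine space $\A$ and extend $f$ to a polynomial on $\A$. Let $L\subset T^*\A$ be the closure of the conormal bundle of the locus of simple representations, with its reduced structure. Define the closed subscheme
\begin{equation}\label{eq:Z}
Z(f):=(df)^{-1}(L)\subset X(d).
\end{equation}
Its points have a concrete meaning. Suppose that $f=\Tr W$ and that the coordinates of $\A$ are traces of cycles. Then $Z(f)$ is the set of limits of simple modules over the Jacobi algebras of potentials $W+W'$, where $W'$ is a combination of these cycles which tends to zero.

\begin{thm}\emph{(Theorem \ref{thm:generic})}\label{intro:1}
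Let $Q$ be a symmetric quiver, let $f$ be a regular function on $\X(d)$, and let $\delta$ be generic. Then there are equalities of sets
\[\Supp\bS(d;\delta)=\Supp\BPS_d=Z(f).\]
Moreover, the ideal of the scheme $Z(f)$ annihilates every morphism in $\bS(d;\delta)$.
\end{thm}

Thus every support lemma for BPS sheaves implies the corresponding categorical statement, and conversely. For generic $\delta$, the category $\bS(d;\delta)$ vanishes if and only if $\BPS_d$ does. It has finite dimensional morphism spaces if $\BPS_d$ has finite support. Its support does not depend on $\delta$.

\subsection{Arbitrary weights}
A weight $\delta$ determines a set $S^d_\delta$ of partitions of $d$, which is reduced to the trivial partition when $\delta$ is generic. For $A\in S^d_\delta$, there is a perverse sheaf $\IC_A$ on $X(d)$, a product of exterior powers of intersection complexes; see Section \ref{s3}. Put
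\[\BPS_{d,\delta}:=\bigoplus_{A\in S^d_\delta}\varphi_f\IC_A,\]
compare with \cite{PTtop}. We write $\oplus$ for the direct sum map of representations.

\begin{thm}\emph{(Theorem \ref{thm:all})}\label{intro:2}
Let $f=\Tr W$. For every $\delta$, we have
\[\Supp\BPS_{d,\delta}\ \subset\ \Supp\bS(d;\delta)\ \subset\bigcup_{(d_i)\in S^d_\delta}\oplus\Big(\prod_i\Supp\BPS_{d_i}\Big).\]
The three sets coincide if $\Supp\BPS_e$ has no isolated point for each $e$ which is repeated in some partition in $S^d_\delta$.
\end{thm}

We expect the first inclusion to be an equality in the remaining case as well, but we do not prove this; see Remark \ref{rmk:open}.

\subsection{Tripled quivers and points on $\C^3$}
The remaining case does not occur for tripled quivers. We obtain the following two statements. The first removes the parity assumption of \cite{PTquiver}, and the second sharpens \eqref{eq:PT}.

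\begin{cor}\emph{(Corollary \ref{cor:tripled})}
Let $(Q,W)$ be the tripled quiver with potential of an arbitrary quiver. Then $\Supp\bS(d;\delta)=\Supp\BPS_{d,\delta}$ for every $\delta$. If $\delta$ is generic, then the added loops have a single eigenvalue at each point of this support.
\end{cor}

\begin{cor}\emph{(Corollary \ref{cor:C3})}
Let $W=x[y,z]$ and $m=\gcd(d,w)$. Then $\Supp\bS(d)_w$ is the set of cycles $\frac dm([x_1]+\cdots+[x_m])$ with $x_i\in\C^3$. If $m=1$, then every function on $X(d)$ which vanishes on the set $\Delta$ acts by zero on $\bS(d)_w$.
\end{cor}

\subsection{Ingredients of the proof}
Let $F$ be a matrix factorization with terms in a generic window. Then $\End(F)$ is a self-dual complex of Cohen--Macaulay modules on $X(d)$, so the identity of $F$ is dual to the supertrace. The Cohen--Macaulay property goes back to Van den Bergh \cite{VdB}, see also \cite{SVdB}. A related duality is used in \cite{PTquiver} to compute Serre functors.

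On a smooth moduli space of framed representations, the supertrace factors through the complex $(\Omega^\bullet,df\wedge)$ by the boundary-bulk map \cite{PV,Platt}. Saito's decomposition theorem then shows that it factors through the summand which comes from $\IC_{X(d)}$. The ideal of $Z(f)$ kills this summand, and hence it kills the identity of $F$. This gives the upper bound (Section \ref{s4}).

For the lower bound (Section \ref{s5}), we construct objects for perturbations of $f$ and specialize them. Here we use that the noncommutative resolution has finite global dimension.

\section{Preliminaries}\label{s2}

\subsection{Notations}
We work over $\C$. We fix $d$ and often write $R,G,\X,X$ for $R(d),G(d),\X(d),X(d)$. Let $\mathfrak g$ be the Lie algebra of $G$ and let $\pi\colon R\to X$ be the quotient map. Let $X^s\subset X$ be the smooth open locus of simple representations. The Euler form
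\[\chi(a,b)=\sum_{i\in I}a^ib^i-\sum_{(i\to j)\in E}a^ib^j\]
is symmetric. We put $|a|=\sum_ia^i$ and $r=|d|$. We denote by $V=\bigoplus_i\C^{d^i}$ the standard representation of $G$. In a \emph{decomposition} $d=a+b$, both terms are non-zero elements of $\mathbb{N}^I$.

For $p\in X$, let $\Oh$ be the completed local ring and let $\X_p=\X\times_X\Spec\Oh$ be the formal fiber. Its unique closed point is a semisimple representation $x$. We denote by $G_p$ the stabilizer of $x$, and by $N=\Ext^1_Q(x,x)$ the normal space to its orbit. By Luna's slice theorem, $\X_p$ is isomorphic to the formal fiber of $N/G_p$ at the origin; see \cite{LBP}.

\subsection{Weights and partitions}\label{ss:weights}
Fix the diagonal torus of $G$ and a set of positive roots, with half sum $\rho$. Let $\Gamma(\psi)$ be the irreducible representation with highest weight $\psi$. For a cocharacter $\lambda$, we use the usual notations $R^{\lambda>0}$, $G^{\lambda}$, $G^{\lambda\leq0}$ and so on. In a formula for weights, $R^{\lambda>0}$ and $\mathfrak g^{\lambda>0}$ stand for the sums of their weights.

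Let $1_d$ be the central cocharacter of weight one on $V$. For a decomposition $d=a+b$, let $\lambda_a$ be the dominant cocharacter which has weight one on a subspace of $V$ of dimension vector $a$ and weight zero on a complement.

Consider the Minkowski sum $\bW(d)=\frac12\mathrm{sum}[0,\beta]$ over the weights $\beta$ of $R$. Since $Q$ is symmetric, every real cocharacter $\lambda$ gives
\begin{equation}\label{eq:W}
\bW(d)=\tfrac12\mathop{\mathrm{sum}}_{\langle\lambda,\beta\rangle=0}[0,\beta]+\mathop{\mathrm{sum}}_{\langle\lambda,\beta\rangle>0}\big[-\tfrac12\beta,\tfrac12\beta\big].
\end{equation}
Fix $\delta\in\mathbb{R}^I$ with $\delta\cdot d\in\Z$, and view it as a real character of $G$. A representation of $G$ is \emph{$\delta$-admissible} if each of its highest weights $\psi$ satisfies $\psi+\rho-\delta\in\bW(d)$. The following reformulation is a version of \cite[Lemma 2.9]{HLS}.

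\begin{lemma}\label{lem:interval}
A representation is $\delta$-admissible if and only if $1_d$ acts with weight $\delta\cdot d$ and, for every decomposition $d=a+b$, its $\lambda_a$-weights lie in
\begin{equation}\label{eq:interval}
\big[\delta\cdot a+\tfrac12\chi(a,b),\ \delta\cdot a-\tfrac12\chi(a,b)\big].
\end{equation}
Given the central weight, it is enough to check the upper bounds.
\end{lemma}

\begin{proof}
The support function $\lambda\mapsto\frac12\langle\lambda,R^{\lambda>0}\rangle$ of $\bW(d)$ is linear on each cone obtained by ordering the $r$ coordinates of $\lambda$. Such a cone is spanned by $\pm1_d$ and by Weyl conjugates of the $\lambda_a$. So a dominant weight $\psi$ is admissible if and only if $\langle1_d,\psi\rangle=\delta\cdot d$ and
\[\langle\lambda_a,\psi+\rho-\delta\rangle\leq\tfrac12\langle\lambda_a,R^{\lambda_a>0}\rangle\]
for all $a$. These are the upper bounds, since $\langle\lambda_a,R^{\lambda_a>0}-2\rho\rangle=-\chi(a,b)$. The lower bound for $a$ is the upper bound for $b$, because $1_d-\lambda_a$ is conjugate to $\lambda_b$.
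\end{proof}

The formula
\[\theta(a):=\delta\cdot a+\tfrac12\chi(a,d-a)\]
defines a homomorphism $\theta\colon\Z^I\to\mathbb{R}/\Z$ with $\theta(d)=0$. Let $S^d_\delta$ be the set of unordered partitions $d=d_1+\cdots+d_k$ into non-zero dimension vectors with $\theta(d_i)=0$ for all $i$. Thus $\delta$ is generic if and only if $S^d_\delta=\{(d)\}$. In that case no endpoint of an interval \eqref{eq:interval} is an integer. Every homomorphism $\Z^I\to\mathbb{R}/\Z$ which kills $d$ comes from some $\delta$. Choosing one with kernel $\Z d$ gives a generic weight.

\subsection{Hall induction and finite global dimension}
Let $\lambda$ be a dominant cocharacter and let $\psi$ be a dominant weight of $G^\lambda$. Let $\mathcal H(\lambda,\psi)$ be the push-forward of $\OO\otimes\Gamma_{G^\lambda}(\psi)$ along the proper map $R^{\lambda\leq0}/G^{\lambda\leq0}\to\X$. By the Koszul resolution and the Borel--Weil--Bott theorem \cite[Section 3.2]{HLS}, it is an iterated extension of shifts of the bundles
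\begin{equation}\label{eq:BWB}
\OO\otimes\Gamma\big((\psi-\sigma_J)^+\big).
\end{equation}
Here $J$ runs over the subsets of the multiset of weights of $R^{\lambda>0}$, and $\sigma_J$ is the sum of $J$. The weight $(\psi-\sigma_J)^++\rho$ is the dominant conjugate of $\psi-\sigma_J+\rho$, and the term is omitted if the latter is singular.

Let $P$ be the sum of the bundles $\OO_\X\otimes\Gamma$ over the finitely many irreducible $\delta$-admissible representations $\Gamma$, and put $\Lambda=\End(P)$. The next result is due to \v{S}penko--Van den Bergh \cite{SVdB}; see also \cite{HLS,BPT}. We include a proof which covers all $Q$ and $\delta$.

\begin{prop}\label{prop:gldim}
The algebra $\Lambda$ has finite global dimension. If $X^s\neq\emptyset$, then $P\neq0$, and $\chi(a,b)<0$ for every decomposition $d=a+b$.
\end{prop}

\begin{proof}
Use the standard norm to identify real weights and real cocharacters. Let $\psi$ be a dominant weight of central weight $\delta\cdot d$ such that $z=\psi+\rho-\delta$ is not in $\bW(d)$. Let $y$ be the point of $\bW(d)$ nearest to $z$, and put $\lambda=z-y$. Then $y$ maximizes $\lambda$ on $\bW(d)$, and $\lambda$ is not a multiple of $1_d$.

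For a positive root $\alpha$, comparing $y$ with its reflection gives $\langle\lambda,\alpha\rangle\langle y,\alpha\rangle\geq0$. Since $\langle z,\alpha\rangle>0$, it follows that $\lambda$ is dominant. By \eqref{eq:W}, the point $y-\sigma_J$ lies in $\bW(d)$. For $J\neq\emptyset$ it does not maximize $\lambda$, so it is not the point nearest to $z-\sigma_J$. Hence $z-\sigma_J$ is strictly closer to $\bW(d)$ than $z$ is.

Replace $\lambda$ by an integral cocharacter of nearby direction, with the same equalities and inequalities among its coordinates. All $\lambda$-weights of $P$ are less than $\langle\lambda,\psi\rangle$, so $R\Hom(P,\mathcal H(\lambda,\psi))=0$. Also, $\mathcal H(\lambda,\psi)$ vanishes over $X^s$. In \eqref{eq:BWB}, the bundle $\OO\otimes\Gamma(\psi)$ appears once, and all other terms are closer to $\bW(d)$. Induction on the distance now gives two facts for each $\Gamma$ of central weight $\delta\cdot d$:
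\begin{enumerate}
\item the $\Lambda$-module $\Hom(P,\OO\otimes\Gamma)$ has finite projective dimension;
\item over $X^s$, the bundle $\OO\otimes\Gamma$ lies in the triangulated category generated by $P$.
\end{enumerate}

For other central weights the module in (1) is zero. The Koszul resolution of the origin of $R$ therefore shows that $\Lambda_0=\End_G(P|_0)$ has finite projective dimension. This is the semisimple degree zero part of the non-negatively graded algebra $\Lambda$, so $\Lambda$ has finite global dimension.

If $X^s\neq\emptyset$, then $P\neq0$ by (2). Apply this to a generic weight. Each interval \eqref{eq:interval} then contains an integer and has non-integral endpoints, so its length $-\chi(a,b)$ is positive.
\end{proof}

\subsection{Matrix factorizations and quasi-BPS categories}\label{ss:MF}
A matrix factorization is a $\Z/2$-graded vector bundle $F$ on $\X$ with an odd endomorphism $D$ such that $D^2=f-c$ for a constant $c$. For fixed $c$, morphisms are taken up to homotopy. We write $\End^*(F)$ for the cohomology of $(\Gamma(\X,\sEnd F),[D,-])$, which is a finite $\OO(X)$-module.

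We call $F$ \emph{admissible} if $F=\OO\otimes\Gamma$ with $\Gamma$ a $\delta$-admissible representation. The category $\bS(d;\delta)$ is the sum, over $c\in\C$, of the categories of direct summands of admissible factorizations. It contains every factorization whose terms are summands of some $P^{\oplus m}$.

We use two standard facts about $\X_p$. Both hold because $G_p$-maps between the fibers at $x$ of vector bundles lift to $\X_p$, and lifts of isomorphisms are isomorphisms.
\begin{itemize}
\item[(F1)] A vector bundle on $\X_p$ is a summand of some $P^{\oplus m}|_{\X_p}$ if all irreducible constituents of its fiber at $x$ occur in $P|_x$.
\item[(F2)] A factorization of $f-f(p)$ on $\X_p$ is the sum of a contractible one and a \emph{minimal} one, meaning one with $D|_x=0$. To see this, split off invertible blocks of $D$ one at a time.
\end{itemize}

Let $\Supp F\subset X$ be the support of $\End^*(F)$. It is the image of the support of $F$ in $\X$. By (F2), we have $p\in\Supp F$ if and only if $c=f(p)$ and the complex $F|_x$ has non-zero cohomology.

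\subsection{Framed representations}\label{ss:framed}
Let
\[Y:=\{(y,v)\in R\times V\mid v\text{ generates the representation }y\}/G.\]
This is a smooth variety, and the map $h\colon Y\to X$ is projective \cite{ER}. Over $X^s$ it is an \'etale locally trivial $\mathbb{P}^{r-1}$-bundle. Since $Q$ is symmetric, we have $\omega_Y=\det V^\vee$. The use of such spaces to study $\IC_X$ goes back to Meinhardt--Reineke \cite{MR}.

\subsection{Vanishing cycles}
We write $\varphi_f$ for the sum over $c\in\C$ of the perverse vanishing cycle functors of $f-c$. Supports of sheaves are closed, and $\Sing$ denotes the singular support. We need the following two results; see \cite{Mas1,Mas2}. The second is the index theorem of Ginzburg, L\^e and Sabbah.

\begin{thm}\label{thm:massey}
Let $\mathcal F$ be a perverse sheaf on $\A$ and let $f$ be a polynomial.
\begin{enumerate}
\item We have $\Supp\varphi_f\mathcal F=\{p\mid df(p)\in\Sing(\mathcal F)\}$.
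\item At an isolated point of this set, the dimension of $\varphi_f\mathcal F$ is the intersection multiplicity of the graph of $df$ with the characteristic cycle of $\mathcal F$.
\end{enumerate}
\end{thm}

The scheme \eqref{eq:Z} does not depend on the extension of $f$ to $\A$, because translation by $dg$ preserves $L$ whenever $g$ vanishes on $X$.

\section{The support of BPS sheaves}\label{s3}

Let $A=(d_i)_{i=1}^k$ be a partition of $d$, and let $\mathfrak S_A\subset\mathfrak S_k$ be the stabilizer of this tuple. The map $\oplus\colon\prod_iX(d_i)\to X$ is finite \cite{MR}. The group $\mathfrak S_A$ acts on $\oplus_*(\boxtimes_i\IC_{X(d_i)})$, with the Koszul sign rule. Let $\IC_A$ be the summand on which it acts by the sign character.

Let $X_A\subset X$ be the locus of sums of pairwise non-isomorphic simple representations of dimensions $d_1,\ldots,d_k$. It is empty or a Luna stratum, so it is smooth \cite{LBP}. Let $L_A\subset T^*\A$ be the closure of its conormal bundle. For $A=(d)$ we recover $\IC_X$, $X^s$ and $L$. This section is devoted to the following auxiliary computation.

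\begin{prop}\label{prop:CC}
The characteristic cycle of $\IC_A$ is $[L_A]$. Consequently,
\[\Supp\varphi_f\IC_A=\{p\mid df(p)\in L_A\}.\]
In particular, $\Supp\BPS_d=Z(f)$ as sets.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $p\in X$, and write $x=\bigoplus_jS_j\otimes\C^{m_j}$ with $S_j$ distinct simple representations. Then $N$ is the representation space, of dimension vector $(m_j)$, of a quiver with $\dim\Ext^1(S_j,S_l)$ arrows from $j$ to $l$. This quiver is symmetric. Choose an involution $\alpha\mapsto\alpha^*$ of its arrows which reverses directions. Then $q=\sum_\alpha\Tr(y_\alpha y_{\alpha^*})$ is a non-degenerate $G_p$-invariant quadratic form on $N$.

Since $G$ is reductive, there is a function $g\in\OO(X)$ which vanishes to second order along $Gx$ and has quadratic part $q$. Call $g$ a \emph{test function} at $p$. If $x=\bigoplus x_i$ with $x_i\in R(d_i)$, then the restriction of $g$ to $R(d_i)$, with the other summands held fixed, is a test function at $\pi(x_i)$.

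\emph{Step 2.} We show that $\varphi_g\IC_X$ vanishes near $p$ if $p\notin X^s$. We may assume that $X^s\neq\emptyset$. Over a neighborhood of $p$, the critical locus of $g$ in $R$ is $Gx$. Over this neighborhood, $g\circ h$ is therefore a Morse--Bott function on $Y$, with critical locus
\[\{v\in V\mid v\text{ generates }x\}/G_p.\]
This locus is empty or of dimension $r-\dim G_p$. Hence $Rh_*\varphi_{g\circ h}\IC_Y$ is supported at $p$, in degrees at least $\dim G_p-r$.

By the decomposition theorem, $\IC_X[r-1]$ is a summand of $Rh_*\IC_Y$. So the perverse sheaf $\varphi_g\IC_X$ is supported at $p$, and it contributes in degree $1-r$. It must vanish, since $\dim G_p\geq2$.

\emph{Step 3.} We show that $\varphi_g\IC_A$ vanishes near $p$ if $p\notin X_A$. This sheaf is the sign part of $\oplus_*\varphi_{g\circ\oplus}(\boxtimes_i\IC_{X(d_i)})$. Let $(p_i)$ be a preimage of $p$.

Suppose that some $p_i$ is not simple. By Step 2 and Theorem \ref{thm:massey}, the $i$-th component of $d(g\circ\oplus)$ is not in $\Sing(\IC_{X(d_i)})$. The singular support of an external product is the product of the singular supports. So the vanishing cycles are zero near $(p_i)$.

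Otherwise all $p_i$ are simple, and $p_i=p_j$ for some $i\neq j$. Then $g\circ\oplus$ has a non-degenerate critical point at the smooth point $(p_i)$. Near that point, the vanishing cycles form a one dimensional skyscraper. Let $n_i=\dim X(d_i)$. The transposition of $i$ and $j$ acts on this line by the product of the Koszul sign $(-1)^{n_i}$ and its determinant $(-1)^{n_i}$ on the tangent space. It thus acts trivially, so the orbit of $(p_i)$ does not contribute to the sign part.

\emph{Step 4.} The stratum $X_A$ is open in the image of $\oplus$, and $\IC_A$ restricts to a shifted local system of rank one on it. So $L_A$ has multiplicity one, and any other component of $\Sing(\IC_A)$ is the conormal variety of some irreducible $Z\subset X\setminus X_A$.

The semisimple points of $\pi^{-1}(Z)$ form a constructible set which surjects onto $Z$. By generic smoothness, a general $p\in Z$ has a semisimple preimage $x$ with $T_pZ\subset d\pi(T_xR)$. For a test function $g$ at $p$, the covector $dg(p)$ then kills $T_pZ$, so it lies in $\Sing(\IC_A)$. This contradicts Step 3 and Theorem \ref{thm:massey}.

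The description of the support follows from Theorem \ref{thm:massey}.
\end{proof}

\section{The annihilator of a narrow matrix factorization}\label{s4}

\begin{defn}
A representation of $G_p$ is \emph{narrow} if $1_d$ acts trivially and the following holds. For every decomposition $d=a+b$ and every cocharacter $\nu$ of $G_p$ which is conjugate in $G$ to $\lambda_a$, all $\nu$-weights have absolute value less than $-\chi(a,b)$.

A vector bundle on $\X_p$ is narrow if its fiber at $x$ is. A matrix factorization $F$ is \emph{narrow at $p$} if $p\in\Supp F$ and $\End_\C(H^*(F|_x))$ is narrow.
\end{defn}

The goal of this section is the following statement, in which no weight $\delta$ appears.

\begin{thm}\label{thm:narrow}
If $F$ is narrow at $p$, then the ideal of $Z(f)$ annihilates the localization $\End^*(F)_p$. In particular, $p\in Z(f)$.
\end{thm}

\subsection{Proof of the main result}
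The proof rests on three lemmas, which are proved in the subsections below. Put $n=\dim X$. We use the same letters for bundles and their pull-backs to $Y$, and for $h$ and its base change to $\Oh$.

\begin{lemma}\label{lem:duality}
Assume that $X^s\neq\emptyset$. Then $Rh_*\OO_Y=\OO_X$, and $\Oh$ is Gorenstein. For a narrow vector bundle $\U$ on $\X_p$, we have $Rh_*\U=\Gamma(\X_p,\U)$. This module is maximal Cohen--Macaulay, and evaluation gives an isomorphism
\[\Gamma(\X_p,\U^\vee)\cong\Hom(\Gamma(\X_p,\U),\Oh).\]
\end{lemma}

Let $\Omega_f=(\Omega^\bullet_Y,df\wedge)$, and let $\epsilon_f\colon\Omega_f\to\OO_Y$ be the projection to degree zero.

\begin{lemma}\label{lem:hodge}
Assume that $X^s\neq\emptyset$, and let $g\in\OO(\A)$ lie in the ideal of $Z(f)$. Then $g\cdot Rh_*(\epsilon_f)=0$ in $D^b(\A)$.
\end{lemma}

Let $\mathcal C$ be a $\Z/2$-graded complex of quasi-coherent sheaves on $Y$. Take its \v{C}ech complex for a finite affine cover of $Y$, and tensor it with the stable Koszul complex on generators of the ideal $\mathfrak m$ of $p$. Let $H_p(\mathcal C)$ be the cohomology of the result. For a bounded $\Z$-graded complex, this is hypercohomology with supports in $h^{-1}(p)$, with degrees taken modulo two. The two auxiliary directions are bounded, so the spectral sequence which starts with termwise cohomology converges.

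\begin{lemma}\label{lem:chern}
For every matrix factorization $F$, the map $H_p(\sEnd F)\to H_p(\OO_Y)$ induced by the supertrace factors through $H_p(\epsilon_f)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:narrow}]
We first check that $X^s\neq\emptyset$. For a decomposition $d=a+b$, the representations with a subrepresentation of dimension $a$ form a closed subset $B_a\subset R$, of dimension at most $\dim R+\chi(a,b)$. If $X^s=\emptyset$, then $B_a=R$ for some $a$, so $\chi(a,b)\geq0$. The semisimple point $x\in B_a$ is then fixed by a conjugate of $\lambda_a$. The weight zero occurs in $\End_\C(H^*(F|_x))$, so narrowness gives $\chi(a,b)<0$. This is a contradiction.

Let $F'$ be the minimal part of $F|_{\X_p}$ given by (F2). Its fiber at $x$ is $H^*(F|_x)$, so $\sEnd F'$ is narrow. Put $\mathsf E=\Gamma(\X_p,\sEnd F')$. Its cohomology is the completion of $\End^*(F)$ at $p$. By Lemma \ref{lem:duality}, the terms of $\mathsf E$ are maximal Cohen--Macaulay. By the same lemma, the pairing $(u,u')\mapsto\str(uu')$ gives an isomorphism of complexes
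\begin{equation}\label{eq:selfdual}
\mathsf E\cong\Hom(\mathsf E,\Oh),\qquad \mathrm{id}\mapsto\str.
\end{equation}

The functor $H_p$ is not affected by completion at $p$ or by contractible summands. Lemma \ref{lem:duality} therefore identifies the map in Lemma \ref{lem:chern}, up to shift, with the map on cohomology induced by
\[H^n_{\mathfrak m}(\str)\colon H^n_{\mathfrak m}(\mathsf E)\to H^n_{\mathfrak m}(\Oh).\]
Here local cohomology is applied term by term. Let $g$ lie in the ideal of $Z(f)$. By Lemmas \ref{lem:hodge} and \ref{lem:chern}, the map $g\cdot H^n_{\mathfrak m}(\str)$ is zero on cohomology.

Since $\Oh$ is Gorenstein, the module $H^n_{\mathfrak m}(\Oh)$ is injective. So $g\cdot\str$ is a coboundary in the complex
\[\Hom\big(H^n_{\mathfrak m}(\mathsf E),H^n_{\mathfrak m}(\Oh)\big)\cong\Hom(\mathsf E,\Oh),\]
where the isomorphism is local duality. By \eqref{eq:selfdual}, $g\cdot\mathrm{id}$ is a coboundary in $\mathsf E$. Hence $g$ annihilates $\End^*(F)_p$. This module is non-zero, so $g(p)=0$.
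\end{proof}

\subsection{Duality for narrow bundles}

\begin{proof}[Proof of Lemma \ref{lem:duality}]
We work over $\Oh$. The trivial bundle is narrow by Proposition \ref{prop:gldim}, and the dual of a narrow bundle is narrow. We claim that
\begin{equation}\label{eq:quant}
Rh_*(\U\otimes\wedge^jV^\vee)=\begin{cases}\Gamma(\X_p,\U),&j=0,\\0,&0<j<r.\end{cases}
\end{equation}
The right hand side is the cohomology of the same bundle on $(R\times V)/G$, as one sees from the weights of $1_d$. So it suffices to show that the invariant local cohomology along the complement of $Y$ vanishes. We use Teleman's weight argument \cite[Section 2]{Tel}.

Stratify the complement by the dimension vector $a\neq d$ of the subrepresentation generated by $v$, and put $b=d-a$. Let $\mu=\lambda_a-1_d$, where $\lambda_0=0$. The stratum is $G\times^{G^{\mu\geq0}}S'$, where $S'\subset(R\times V)^{\mu\geq0}$ is the preimage of an open subset of the $\mu$-fixed locus. Its normal bundle $\mathcal N$ has rank $|b|-\chi(a,b)$, and $\mu$ acts on $\mathcal N$ with weight $-1$ along the fixed locus.

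The local cohomology of a bundle $\mathcal E$ along the stratum is filtered by the bundles $\mathcal E\otimes\Sym^l\mathcal N\otimes\det\mathcal N$. Functions on $S'$ have non-positive $\mu$-weights, and so do the cochains of the unipotent radical of $G^{\mu\geq0}$. Hence the invariant local cohomology vanishes if all $\mu$-weights of $\mathcal E$ on the fixed locus are less than $|b|-\chi(a,b)$.

Take $\mathcal E=\U\otimes\wedge^jV^\vee$. For $a=0$, its weight is $j<r$. Suppose that $a\neq0$. The weights of $\wedge^jV^\vee$ are at most $|b|$. The weights of $\U$ are locally constant on $R^\mu\times_X\Spec\Oh$, and each connected component contains a semisimple point over $p$. So they are less than $-\chi(a,b)$ by narrowness. This proves \eqref{eq:quant}. Taking $\U=\OO$ at every $p$ gives $Rh_*\OO_Y=\OO_X$.

The section $v$ of $V$ vanishes nowhere on $Y$. Its Koszul complex
\[0\to\omega_Y=\wedge^rV^\vee\to\cdots\to V^\vee\to\OO_Y\to0\]
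is exact, and defines a morphism $\OO_Y\to\omega_Y[r-1]$. By \eqref{eq:quant}, this morphism induces an isomorphism $\Gamma(\X_p,\U^\vee)\cong Rh_*(\U^\vee\otimes\omega_Y)[r-1]$.

Let $\mathbb D$ be the dualizing complex of $X$, pulled back to $\Oh$. Since $\dim Y=n+r-1$, Grothendieck duality gives an isomorphism, natural in $\U$,
\[\Gamma(\X_p,\U^\vee)\cong R\Hom\big(\Gamma(\X_p,\U),\mathbb D[-n]\big).\]
For $\U=\OO$ it says that $\mathbb D[-n]\cong\Oh$, so $\Oh$ is Gorenstein. For general $\U$ it shows that $\Gamma(\X_p,\U)$ is maximal Cohen--Macaulay. Naturality for maps $\U\to\OO$ shows that the isomorphism is evaluation.
\end{proof}

\subsection{Hodge modules}

\begin{proof}[Proof of Lemma \ref{lem:hodge}]
View $h$ as a projective map to $\A$, with components $h_j$. Let $\mathsf S=\OO(T^*\A)=\OO(\A)[\xi_j]$, graded with the $\xi_j$ in degree one. Consider the complex of graded $\mathsf S$-modules
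\[\mathcal G:=Rh_*\Big[\OO_Y\otimes\mathsf S\to\Omega^1_Y\otimes\mathsf S(1)\to\Omega^2_Y\otimes\mathsf S(2)\to\cdots\Big].\]
The tensor products are over $\OO(\A)$, and the differential is $\sum_j\xi_j\,dh_j\wedge$. Projection to the first term gives a graded map $\epsilon\colon\mathcal G\to\OO_X\otimes\mathsf S$. The derived pull-back of $\epsilon$ along $df\colon\A\to T^*\A$ is $Rh_*(\epsilon_f)$. So it suffices to show that the ideal of $L$ annihilates $\epsilon$.

We use three known facts; see \cite{PS} for an account.
\begin{itemize}
\item Up to shifts, $\mathcal G$ is the associated graded of the direct image of the filtered $\mathcal D$-module $\omega_Y$ \cite{Lau}.
\item In the filtered derived category, this direct image is a sum of shifts of pure Hodge modules $\mathcal M_\alpha$ with strict supports $Z_\alpha\subset X$ \cite[Th\'eor\`eme 5.3.1]{Sai}.
\item Each $\mathrm{gr}^F\mathcal M_\alpha$ is a Cohen--Macaulay $\mathsf S$-module \cite[Lemme 5.1.13]{Sai}.
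\end{itemize}
Thus $\mathcal G=\bigoplus_\alpha\mathcal G_\alpha$, where $\mathcal G_\alpha$ is a shift of $\mathrm{gr}^F\mathcal M_\alpha$.

Suppose that $Z_\alpha\neq X$. We show that $\epsilon$ is zero on $\mathcal G_\alpha$. Write a bar for derived restriction to the zero section of $T^*\A$. Then
\[\overline{\mathcal G}=\bigoplus_{l\geq0}Rh_*\Omega^l_Y(l)[-l].\]
This complex has internal degrees at most zero, and its part of degree zero is $\OO_X$. The degree zero part of $\overline{\mathcal G}_\alpha$ is a summand of $\OO_X$ supported on $Z_\alpha$, so it vanishes. Hence $\overline{\mathcal G}_\alpha$ has only negative internal degrees.

Take the cone of the map from the complex induced by the part of lowest internal degree, and repeat. By the graded Nakayama lemma, this writes $\mathcal G_\alpha$ as a finite iterated extension of complexes $C\otimes\mathsf S(-j)$, with $C\in D^b(\A)$ and $j<0$. A graded map from such a complex to $\OO_X\otimes\mathsf S$ is a map from $C$ to $(\OO_X\otimes\mathsf S)_j=0$. So $\epsilon$ is zero on $\mathcal G_\alpha$.

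Suppose that $Z_\alpha=X$. Since $h$ is a projective space bundle over $X^s$, the perverse sheaf underlying $\mathcal M_\alpha$ is $\IC_X$. By Proposition \ref{prop:CC}, the module $\mathrm{gr}^F\mathcal M_\alpha$ has support $L$ and has length one at the generic point of $L$. It is Cohen--Macaulay, so it embeds in its generic stalk. Hence the ideal of $L$ annihilates it. This proves the lemma.
\end{proof}

\subsection{The boundary-bulk map}
The factorization in Lemma \ref{lem:chern} is given by the boundary-bulk map of \cite{PV,Platt}. We give a direct construction.

\begin{proof}[Proof of Lemma \ref{lem:chern}]
Let $Y'\to Y$ be the affine bundle of connections on $F$ which preserve the grading. Let $(\mathcal B,\partial)$ be the direct image of its relative de Rham complex. It is a bounded complex of flat $\OO_Y$-modules, and $\OO_Y\to\mathcal B$ is a quasi-isomorphism.

We compute in the superalgebra $\mathcal B\otimes\Omega^\bullet_Y\otimes\sEnd F$. It carries the odd derivation $\mathsf d=\partial+[D,-]$, and $\mathsf d^2=0$. In a local frame of $F$, the tautological connection is $d+\vartheta$, with $\vartheta\in\mathcal B^0\otimes\Omega^1_Y\otimes\sEnd F$. The even nilpotent element
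\[\alpha:=d(D)+\mathsf d\vartheta\]
is the supercommutator of $\partial+D$ with the connection, so it does not depend on the frame.

Differentiating $D^2=f-c$ gives $\mathsf d\alpha=[D,d(D)]=-df$. Hence $\mathsf d(e^\alpha)=-df\wedge e^\alpha$. For a local section $u$ of $\sEnd F$, we obtain
\[(\partial+df\wedge)\str(e^\alpha u)=\str\big(e^\alpha[D,u]\big).\]
So $u\mapsto\str(e^\alpha u)$ is an $\OO_Y$-linear chain map $\sEnd F\to\mathcal B\otimes\Omega_f$. Its composite with the projection to $\mathcal B$ is the supertrace. Now apply $H_p$, and use the quasi-isomorphisms of bounded complexes $\Omega_f\to\mathcal B\otimes\Omega_f$ and $\OO_Y\to\mathcal B$.
\end{proof}

\section{Constructions of objects in quasi-BPS categories}\label{s5}

In this section $\delta$ is arbitrary. We prove the lower bound for the support.

\begin{thm}\label{thm:lower}
Let $A\in S^d_\delta$ and let $f$ be a regular function on $\X$. If $df(p)\in L_A$, then $p\in\Supp\bS(d;\delta)$.
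\end{thm}

\subsection{Objects at multiplicity-free points}

\begin{lemma}\label{lem:local}
Let $A=(d_i)_{i=1}^k\in S^d_\delta$ and $p\in X_A$. Suppose that the semisimple point $x$ over $p$ is a critical point of $f$. Then there is a non-zero minimal factorization of $f-f(p)$ on $\X_p$ whose terms are summands of some $P^{\oplus m}|_{\X_p}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a dominant cocharacter with $R^\lambda=\prod_iR(d_i)$ and $G^\lambda=\prod_iG(d_i)$. We may assume that $x\in R^\lambda$. Then $G_p=(\C^*)^k$ is central in $G^\lambda$, and $\lambda$ factors through it. Write
\[\delta+\tfrac12\big(R^{\lambda>0}-\mathfrak g^{\lambda>0}\big)=\sum_i\delta_i,\]
with $\delta_i$ a real character of $G(d_i)$. Modulo $\Z$ we have $\delta_i\cdot d_i=\theta(d_i)=0$. There are simple representations of dimension $d_i$, so Proposition \ref{prop:gldim} gives a $\delta_i$-admissible highest weight $\psi_i$.

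Put $\psi=\sum_i\psi_i$. Then
\[\psi+\rho-\delta\in\sum_i\bW(d_i)+\tfrac12R^{\lambda>0}.\]
By \eqref{eq:W}, all the representations in \eqref{eq:BWB} are $\delta$-admissible. So every $G_p$-weight in the cohomology of the derived fiber $\mathcal H(\lambda,\psi)|_x$ occurs in $P|_x$.

Since $x$ is multiplicity free, it has finitely many subrepresentations. The map $G\times^{G^{\lambda\leq0}}R^{\lambda\leq0}\to R$ is therefore finite over a neighborhood of $x$. At the standard flag, its differential has kernel $\mathrm{Lie}(G_p)^{\lambda>0}=0$ and cokernel $N^{\lambda>0}$. The other flags differ by a reordering of the summands, so the map is unramified over $x$. Hence the cohomology of $\mathcal H(\lambda,\psi)|_x$ contains
\[\psi_0\otimes\wedge^\bullet(N^{\lambda>0})^\vee,\qquad \psi_0:=\psi|_{G_p}.\]
The group $G_p$ acts trivially on $N^\lambda$. So all weights of $\psi_0\otimes\wedge^\bullet(N^{\lambda\geq0})^\vee$ occur in $P|_x$.

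Now identify $\X_p$ with the formal fiber of $N/G_p$. The invariant function $f-f(p)$ vanishes on $N^{\lambda<0}$. Write it as $\sum_jy_jg_j$, where the $y_j$ are weight coordinates on $N^{\lambda\geq0}$ and each $g_j$ has the weight opposite to that of $y_j$. Since $x$ is critical, we have $g_j(x)=0$. The Koszul factorization of $\sum_jy_jg_j$ on $\OO\otimes\psi_0\otimes\wedge^\bullet(N^{\lambda\geq0})^\vee$ is thus minimal. By (F1), its terms are as required.
\end{proof}

\subsection{Specialization}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1.} Let $\xi=df(p)$, viewed as a linear function on $\A$. Write
\[f-f(p)=\xi-\xi(p)+\sum_ja_jb_j\]
with $a_j,b_j\in\OO(X)$ vanishing at $p$. Tensoring with the Koszul factorization of $\sum_ja_jb_j$ sends admissible factorizations of $\xi-\xi(p)$ to admissible factorizations of $f-f(p)$. It replaces the fiber at $x$ by a sum of shifted copies. So we may assume that $f=\xi$. This invariance modulo $\mathfrak m^2$ is familiar from the theory of support varieties \cite{AI}.

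\emph{Step 2.} Let $B^\circ\subset R\times\A^\vee$ be the constructible set of pairs $(y,\eta)$ such that $y$ is semisimple, $\pi(y)\in X_A$, and $y$ is a critical point of $\eta\circ\pi$.

The image of $B^\circ$ in $X\times\A^\vee$ contains the conormal bundle of $X_A$. Indeed, the differential of $\eta\circ\pi$ at $y$ is invariant under the stabilizer of $y$. So it vanishes once it vanishes on the fixed subspace $\prod_iR(d_i)$. Near $y$, this subspace maps into $X_A$.

The closure of $B^\circ$ is $G$-invariant, so its image is closed and contains $L_A$. We can therefore choose a smooth affine curve $C$, a point $0\in C$, and a map
\[C\to R\times\A^\vee,\qquad t\mapsto(y_t,\xi_t),\]
such that $\pi(y_0)=p$, $\xi_0=\xi$, and $(y_t,\xi_t)\in B^\circ$ for general $t$. Put $f_t=\xi_t-\xi_t(\pi(y_t))$. These functions form a function $f_C$ on $X\times C$.

\emph{Step 3.} The duals $M_t=(P|_{y_t})^\vee$ form a right module $M$ over $\Lambda\otimes\OO(C)$. It is free of finite rank over $\OO(C)$, and $f_C$ annihilates it. By Proposition \ref{prop:gldim}, it has a finite resolution $(K_\bullet,s_0)$ by finitely generated projective modules.

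There are higher homotopies $s_i\colon K_j\to K_{j+2i-1}$ such that $(\sum_{i\geq0}s_i)^2=f_C$; see \cite[Theorem 7.1]{Eis}. The construction uses only that $f_C$ is central, that it kills $M$, and that $\Ext^{<0}(M,M)=0$. Under the functor $\Hom(P,-)$, we obtain a factorization $F$ of $f_C$ on $\X\times C$ whose terms are summands of sums of copies of $P$. By flatness, its restriction $F_t$ is built in the same way from a resolution of $M_t$.

\emph{Step 4.} Let $t$ be general, and let $F'$ be the factorization given by Lemma \ref{lem:local} for $f_t$ at $\pi(y_t)$. Over the completed local ring at $\pi(y_t)$, the augmentation induces a map
\[\Hom(F',F_t)\to\Hom_\Lambda\big(\Hom(P,F'),M_t\big)=(F'|_{y_t})^\vee.\]
This map is a quasi-isomorphism. Indeed, its cone has a finite grading by the degree in the augmented resolution. The part of the differential which lowers this degree is exact, and the other parts do not lower it. So any cycle can be killed by induction on its lowest degree.

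The target is non-zero and has zero differential. Thus $F_t$ is not contractible on the formal fiber, and $F_t|_{y_t}$ has non-zero cohomology by (F2).

The complexes $F_t|_{y_t}$ form a $\Z/2$-graded complex of vector bundles on $C$. By semicontinuity, $F_0|_{y_0}$ has non-zero cohomology. Hence $p\in\Supp F_0$, and $F_0$ is an object of $\bS(d;\delta)$.
\end{proof}

\section{The support of quasi-BPS categories}\label{s6}

\subsection{Generic weights}

\begin{thm}\label{thm:generic}
Let $\delta$ be generic and let $f$ be a regular function on $\X(d)$. Then $\Supp\bS(d;\delta)=\Supp\BPS_d=Z(f)$ as sets, and the ideal of $Z(f)$ annihilates every morphism in $\bS(d;\delta)$.
\end{thm}

\begin{proof}
Let $F$ be admissible. The interval \eqref{eq:interval} has length $-\chi(a,b)$ and non-integral endpoints. So $F$ is narrow at every point of $\Supp F$. By Theorem \ref{thm:narrow}, the ideal of $Z(f)$ kills the identity of $F$. It therefore kills every morphism in $\bS(d;\delta)$, and $\Supp\bS(d;\delta)\subset Z(f)$.

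The opposite inclusion is Theorem \ref{thm:lower} for $A=(d)$. Finally, $Z(f)=\Supp\BPS_d$ by Proposition \ref{prop:CC}.
\end{proof}

\subsection{Arbitrary weights}
If a factorization is not narrow, we restrict it to a Levi subgroup and take its part of extremal weight. This operation is the coproduct of \cite{P,PT}.

\begin{thm}\label{thm:all}
Let $f=\Tr W$. For every $\delta$, we have
\[\Supp\BPS_{d,\delta}\ \subset\ \Supp\bS(d;\delta)\ \subset\bigcup_{(d_i)\in S^d_\delta}\oplus\Big(\prod_i\Supp\BPS_{d_i}\Big).\]
Both inclusions are equalities if $\Supp\BPS_e$ has no isolated point for each $e$ which is repeated in some partition in $S^d_\delta$.
\end{thm}

\begin{proof}
The first inclusion follows from Proposition \ref{prop:CC} and Theorem \ref{thm:lower}.

We prove the second by induction on $|d|$. Let $F=\OO\otimes\Gamma$ be admissible and let $p\in\Supp F$. If $F$ is narrow at $p$, then $p\in\Supp\BPS_d$ by Theorem \ref{thm:narrow} and Proposition \ref{prop:CC}.

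Suppose that $F$ is not narrow at $p$. After conjugating $x$, there is a decomposition $d=a+b$ such that $x=x'\oplus x''$ is fixed by $\lambda_a$, and both endpoints of \eqref{eq:interval} occur as weights of $H^*(F|_x)$. In particular $\theta(a)=0$. Put $u(e)=\delta\cdot e-\frac12\chi(e,d-e)$, and let $\Gamma^{\mathrm{top}}\subset\Gamma$ be the part of $\lambda_a$-weight $u(a)$. The restriction of $F$ to $R(a)\times R(b)$ has a summand $\OO\otimes\Gamma^{\mathrm{top}}$, whose fiber at $x$ has non-zero cohomology.

Define $\delta',\delta''\in\mathbb{R}^I$ by
\[\delta'\cdot e=\delta\cdot e-\tfrac12\chi(e,b),\qquad\delta''\cdot e=\delta\cdot e+\tfrac12\chi(a,e).\]
Then $\Gamma^{\mathrm{top}}$ has central weights $\delta'\cdot a$ and $\delta''\cdot b$. Apply Lemma \ref{lem:interval} to $\lambda_e$ for $e\leq a$, and to $\lambda_{a+e}$ for $e\leq b$. The $\lambda_e$-weights of $\Gamma^{\mathrm{top}}$, as a representation of $G(a)$ and of $G(b)$ respectively, are then bounded above by
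\begin{align*}
u(e)&=\delta'\cdot e-\tfrac12\chi(e,a-e),\\
u(a+e)-u(a)&=\delta''\cdot e-\tfrac12\chi(e,b-e).
\end{align*}
So $\Gamma^{\mathrm{top}}$ is $\delta'$-admissible for $G(a)$ and $\delta''$-admissible for $G(b)$.

The function $\Tr W$ is additive on direct sums. Restricting the summand to $R(a)\times\{x''\}$ and to $\{x'\}\times R(b)$ thus gives
\[\pi(x')\in\Supp\bS(a;\delta'),\qquad\pi(x'')\in\Supp\bS(b;\delta'').\]
The homomorphisms to $\mathbb{R}/\Z$ attached to $(a,\delta')$ and to $(b,\delta'')$ both equal $\theta$. Hence a partition in $S^a_{\delta'}$ and a partition in $S^b_{\delta''}$ together form a partition in $S^d_\delta$. The induction hypothesis now gives the second inclusion.

For the last claim, let $A=(d_i)\in S^d_\delta$. By Theorem \ref{thm:massey}, the sheaf $\varphi_{f\circ\oplus}(\boxtimes_i\IC_{X(d_i)})$ has support $\prod_i\Supp\BPS_{d_i}$. Under the hypothesis, the tuples with trivial stabilizer in $\mathfrak S_A$ and non-zero stalk are dense in this support. At the image of such a tuple, the stalk of the direct image contains the regular representation of $\mathfrak S_A$. So its sign part is non-zero. Hence $\Supp\varphi_f\IC_A$ contains $\oplus(\prod_i\Supp\BPS_{d_i})$.
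\end{proof}

\begin{remark}\label{rmk:open}
The outer sets in Theorem \ref{thm:all} can differ, because exterior powers of a skyscraper sheaf can vanish. For example, take one vertex, no arrows, $d=2$ and $\delta=\frac12$. The right hand side is a point, while $\BPS_{2,\delta}$ and $\bS(2;\delta)$ are both zero. When the outer sets differ, we do not know whether $\Supp\bS(d;\delta)$ always equals the smaller one.
\end{remark}

\begin{remark}
Forgetting a grading or a torus action does not change the support of a matrix factorization. So the upper bounds in Theorems \ref{thm:generic} and \ref{thm:all} also hold for the graded and equivariant quasi-BPS categories of \cite{PT,PTquiver}.
\end{remark}

\subsection{Tripled quivers}
Let $Q^\circ$ be any quiver. Its triple $Q$ has the arrows $e$ of $Q^\circ$, their opposites $e^*$, and a loop $\omega_i$ at each vertex. The potential is $W=(\sum_i\omega_i)\sum_e[e,e^*]$.

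\begin{cor}\label{cor:tripled}
For the tripled quiver with potential, $\Supp\bS(d;\delta)=\Supp\BPS_{d,\delta}$ for every $\delta$. If $\delta$ is generic, then $\sum_i\omega_i$ has a single eigenvalue at each point of this set.
\end{cor}

\begin{proof}
Adding the same scalar to all the $\omega_i$ defines a free action of the additive group on each $X(e)$, and this action preserves $\Tr W$. So $\Supp\BPS_e$ has no isolated point, and Theorem \ref{thm:all} applies. The last statement holds for $\Supp\BPS_d$ by Davison's support lemma \cite[Lemma 4.1]{Dav}.
\end{proof}

\subsection{Points on $\C^3$}

\begin{cor}\label{cor:C3}
Let $Q$ be the three loop quiver, let $W=x[y,z]$, and let $m=\gcd(d,w)$. Then
\[\Supp\bS(d)_w=\Big\{\tfrac dm\big([x_1]+\cdots+[x_m]\big)\ \Big|\ x_i\in\C^3\Big\}\subset\Sym^d(\C^3).\]
If $m=1$, then the radical ideal of $\Delta$ annihilates every morphism in $\bS(d)_w$.
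\end{cor}

\begin{proof}
Here $\chi(a,b)=-2ab$ and $\theta(a)=aw/d$. So $S^d_\delta$ consists of the partitions into multiples of $d/m$. By \cite[Theorem 5.1]{Dav}, each $\BPS_e$ is the constant perverse sheaf of rank one on the small diagonal. The first claim follows from Theorem \ref{thm:all}.

For the second claim, by Theorem \ref{thm:generic} it suffices to show that $Z(\Tr W)$ is reduced. Splitting off the traces of the three matrices gives $X=\C^3\times X_0$. Choose the embedding of the form $\A=\C^3\times\A_0$. Then $\Tr W$ is pulled back from a function $f_0$ on $\A_0$. Also, $L$ is the product of the zero section of $T^*\C^3$ with a variety $L_0\subset T^*\A_0$. Hence
\[Z(\Tr W)=\C^3\times(df_0)^{-1}(L_0).\]

By Davison's theorem, $\varphi_{f_0}\IC_{X_0}$ is a one dimensional skyscraper at the origin. By Proposition \ref{prop:CC} and Theorem \ref{thm:massey}, the graph of $df_0$ meets $L_0$ in a single point, with intersection multiplicity one. Such an intersection is a reduced point \cite[Proposition 7.2]{Ful}. So $Z(\Tr W)=\Delta$ as schemes.
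\end{proof}

\end{document}
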